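\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs,amssymb}
\usepackage{palatino}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Hecke Modifications, Elementary Transformations and Moduli of Orthogonal and Symplectic Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M.L.\ Wong's theorem that, in even genus, Hecke modifications of the trivial bundle parametrize an open set in the moduli space of principal bundles for the adjoint groups of types $A_3$, $C_l$ and $D_l$. The vector bundle which controls the deformation theory turns out to be the exterior or symmetric square of an elementary transformation of a trivial bundle. For a suitable modification it is therefore a sum of non-special line bundles of degree equal to the genus. One calculation treats all of the groups, and type $B_l$ as well.
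\end{abstract}

\section*{Introduction}

The purpose of this paper is to give a short proof of a theorem of M.L.\ Wong \cite{Wong}. Let $X$ be a compact Riemann surface of even genus $g \geq 2$ and let $G$ be $PGL_4\C$, $PSp_{2l}\C$ or $PSO_{2l}\C$. Wong exhibits a space of Hecke modifications of the trivial $G$-bundle which has dimension exactly $g \dim G$, and shows that its quotient by $G$ gives local coordinates on the moduli space of topologically trivial stable bundles. For vector bundles, coordinates of this kind grew out of Weil's matrix divisors \cite{Weil}. They were constructed by A.N.\ Tjurin \cite{Tjurin} and extended to arbitrary degree by J.\ Hurtubise \cite{Hurtubise}.

Wong's proof has three substantial parts. The space of modifications is built from the Bruhat decomposition of the loop group. Its tangent spaces are described by a vector bundle $E$, obtained from the wonderful compactification of $G$ \cite{DP}. Finally, $H^1(X,E)$ is shown to vanish at one point. For this, $E$ is split into root bundles and a toral summand, which need different arguments, and suitable Weyl group elements are found for each root system in turn.

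We use none of these constructions. Since $PGL_4\C = PSO_6\C$, each of the groups comes from a bilinear form on a space $V$ of dimension $n$, and its Lie algebra is $\Lambda^2 V$ or $S^2V$. Each modification singles out an isotropic line in $V$. Let $W$ be the sheaf of $V$-valued functions which may have simple poles along these lines. Our main observation is that
\begin{align*}
E = \Lambda^2 W \qquad \text{or} \qquad E = S^2 W.
\end{align*}
Take a basis of isotropic vectors and use the $a$th of them at the points of a divisor $D_a$ of degree $g/2$. Then $E$ is a sum of line bundles $\OO(D_a + D_b)$ of degree $g$, and both the dimension count and the vanishing can be read off. The parity of $n$ plays no role, so we also obtain type $B_l$, which is left open in the last remark of \cite{Wong}.

From \cite{Wong} we keep the reduction to the vanishing of an $H^1$, the idea of testing it on a split bundle, and the use of a non-Weierstrass point, but we do not invoke any result of that paper. The tangent space to the modifications at a fixed point is well known \cite{Norbury}. The pole conditions defining $E$ are close to those of I.\ Krichever \cite{Krichever} and of Krichever and O.K.\ Sheinman \cite{KS} for Lax equations. Sheinman \cite{Sheinman} has related such conditions to tangent spaces of matrix divisors, and counted parameters for the classical groups. Symmetric squares of elementary transformations were used by I.\ Choe and G.H.\ Hitching \cite{CH} to describe tangent spaces in a different problem, concerning Lagrangian subbundles.

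Section \ref{HM} defines the spaces of modifications, and Section \ref{DT} obtains their deformation theory by differentiating a gluing function. In Section \ref{PM} we deduce Wong's criterion for a parametrization. Up to that point the adjoint group and the bundle being modified are arbitrary. Section \ref{OS} proves the theorem (Theorem \ref{main}). It closes with two remarks, not needed for the proof, which show that the hypothesis on the genus cannot simply be dropped and that Wong's parametrizations are not birational.

\section{Hecke Modifications of Principal Bundles} \label{HM}

\subsection{Notation and Definitions}

Throughout, $X$ is a compact connected Riemann surface of genus $g \geq 2$, $G$ is a connected complex semisimple group of adjoint type with Lie algebra $\g$, and $Q$ is a principal $G$-bundle on $X$. We write $G(\OO_x)$ and $\g(\OO_x)$ for the germs at $x$ of holomorphic maps to $G$ and $\g$. A non-trivial cocharacter of $G$ is written $z \mapsto z^h$, with $h \in \g$.

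Trivialize $Q$ near $x$, choose a coordinate $z$ centred at $x$, and let
\begin{align*}
\sigma = \gamma \, z^h, \qquad \gamma \in G(\OO_x).
\end{align*}
Use left multiplication by $\sigma$ to glue the trivial bundle on a small disc about $x$ to $Q|_{X \setminus \{x\}}$. The result is a bundle $P$ identified with $Q$ away from $x$, called a \emph{Hecke modification of $Q$ of type $h$ at $x$}. Two gluing functions define the same modification when $\sigma_1^{-1}\sigma_2 \in G(\OO_x)$. The set of modifications of type $h$ at $x$ is independent of the trivialization and the coordinate, and depends only on the conjugacy class of $h$.

We regard $\ad P$ as a sheaf of meromorphic sections of $\ad Q$, so that
\begin{align*}
(\ad P)_x = \Ad_\sigma \g(\OO_x).
\end{align*}
This stalk determines the modification, because $\Ad : G \to GL(\g)$ is a closed embedding.

\subsection{Spaces of Modifications} \label{spaces}

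If $r$ bounds the absolute values of the eigenvalues of $\ad h$, then $(\ad P)_x$ lies between $z^r \g(\OO_x)$ and $z^{-r}\g(\OO_x)$. Hence the modifications of type $h$ at $x$ form a single orbit of the connected algebraic group $G(\OO_x/z^{2r})$ in a Grassmannian of subspaces of $\ad Q(rx)/\ad Q(-rx)$. Now let $x$ move, using $z - z(x)$ as the coordinate. Since $z$ and the trivialization may be taken to be algebraic, \'etale locally on $X$, the orbits form a locally trivial subbundle of the relative Grassmannian over $X$. Its total space is a smooth irreducible variety.

Given types $h_1, \ldots, h_m$, take the product of the corresponding varieties, remove the locus where two of the points of $X$ coincide, and divide by the free action of the permutations of factors of equal type. We call the resulting smooth irreducible variety $\HH$. A point $\varsigma \in \HH$ is a bundle $P$ obtained by modifying $Q$ at $m$ distinct points, which form its \emph{support}. The group $\Aut Q$ acts on $\HH$ by changing the identification of $P$ with $Q$, and the stabilizer of $\varsigma$ embeds in $\Aut P$.

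The bundles $P$ form an algebraic family. Indeed, the tautological subspaces define an algebraic sheaf on $X \times \HH$. As orbit maps are submersions, the germs $\gamma$ can be chosen, locally on $\HH$, to depend holomorphically on $\varsigma$, and then $\Ad_\sigma$ is a local frame for this sheaf. The closure of $Q$ in its frame bundle consists, near the support, of the frames $\Ad_{\sigma a}$ with $a \in G$. This closure is the required family, and its gluing functions are the $\sigma$.

\section{Deformation Theory} \label{DT}

Fix $\varsigma \in \HH$, and write $\sigma = \gamma z^h$ at each point $x$ of its support. Let $E$ be the sheaf of meromorphic sections of $\ad Q$ which agrees with $\ad Q$ off the support and has stalks
\begin{align} \label{Edef}
E_x = \g(\OO_x) + \Ad_\sigma \g(\OO_x) + \C \, z^{-1} \Ad_\gamma h
\end{align}
on it. The right side is an $\OO_x$-module, since $z$ times the last summand lies in the first. Thus $E$ is a vector bundle of rank $\dim G$ containing both $\ad Q$ and $\ad P$, and there is an exact sequence
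\begin{align} \label{les}
H^0(X,E) \to H^0(X, E/\ad P) \xrightarrow{\ \delta\ } H^1(X, \ad P) \to H^1(X,E) \to 0.
\end{align}

\begin{prop} \label{KSprop}
There is an isomorphism $T_\varsigma \HH \cong H^0(X, E/\ad P)$ under which the Kodaira--Spencer map is $\delta$ and the infinitesimal action of $\Aut Q$ is induced by the inclusion $\ad Q \subseteq E$. In particular, $\dim \HH = \deg E$, and the Kodaira--Spencer map has cokernel $H^1(X,E)$.
\end{prop}

\begin{proof}
Both spaces are direct sums over the support, so we work at one point $x$. For $(\xi, c) \in \g(\OO_x) \oplus \C$, consider the curve of modifications, supported at $z = -ct$, given by
\begin{align*}
\sigma_t = \exp(t\xi) \, \gamma \, (z + ct)^h.
\end{align*}
Its velocity at $t=0$ is linear in $(\xi,c)$. By Section \ref{spaces}, every tangent vector arises in this way: $c$ moves the point, and $\xi$ moves along the orbit. The velocity is zero exactly when $c = 0$ and the group $\exp(t\xi)$ fixes the modification, that is, when $c = 0$ and $\xi \in (\ad P)_x$.

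On the other hand, at $t=0$ we have
\begin{align} \label{derivative}
\dot{\sigma}\sigma^{-1} = \xi + c \, z^{-1} \Ad_\gamma h,
\end{align}
and by (\ref{Edef}) these elements represent all of $E_x/(\ad P)_x$. Suppose that (\ref{derivative}) lies in $(\ad P)_x$. Apply $\Ad_\gamma^{-1}$ and project onto $\ker \ad h$ along the other eigenspaces of $\ad h$. As $z^h$ acts trivially on this kernel, we find that $cz^{-1}h$ is holomorphic. So $c = 0$ and $\xi \in (\ad P)_x$. The two surjections from $\g(\OO_x) \oplus \C$ therefore have the same kernel, which gives the isomorphism.

For small $t$, the bundles are glued by $\sigma_t$ along a fixed annulus about $x$. The Kodaira--Spencer class is thus represented by the \v{C}ech cocycle $\dot{\sigma}\sigma^{-1}$ on that annulus. This cocycle is the restriction of a section of $E$ over the disc, so its class is by definition the image under $\delta$ of the corresponding section of $E/\ad P$. A global section of $\ad Q$ acts through the curves with $c=0$ and $\xi$ its germ. Lastly, $\deg \ad P = 0$ because of the Killing form, so $E/\ad P$ has length $\deg E$.
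\end{proof}

\section{Parametrization of the Moduli Space} \label{PM}

As $\HH$ is connected, all of its bundles have the same topological type $\varepsilon \in \pi_1(G)$. Let $\MM_\varepsilon$ be the stack of $G$-bundles of this type, and $\NN_\varepsilon$ the moduli space of stable ones \cite{Ramanathan}. We use two standard facts.
\begin{enumerate}
\item[(A)] The stack $\MM_\varepsilon$ is smooth and irreducible \cite[Theorem 5.8]{Hoffmann}. The morphism to $\MM_\varepsilon$ defined by a family over a smooth variety is smooth exactly where the Kodaira--Spencer map is surjective.
\item[(B)] The stable bundles with trivial automorphism group form a non-empty open substack of $\MM_\varepsilon$. It is a smooth open subvariety of $\NN_\varepsilon$, with tangent spaces $H^1(X,\ad P)$ (see \cite[Theorem II.6]{Faltings} and \cite[\S 2]{BH}).\footnote{Non-emptiness is often quoted only for $g \geq 3$. The following argument, as in \cite[\S 2]{BHTorelli}, includes $g=2$. A stable $P$ exists \cite[Lemma 2.1]{BH}, and $\Aut P$ is finite. For a non-trivial automorphism, the eigenbundles in $\ad P$ with eigenvalue other than $1$ add up to a non-zero self-dual summand, which has $H^1 \neq 0$ by Riemann--Roch. So $\Aut P$ acts faithfully on $H^1(X,\ad P)$, and by Luna's slice theorem a general small deformation of $P$ has no automorphisms.}
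\end{enumerate}
The following is the criterion of \cite[\S 4.1]{Wong}, with the meaning of ``parametrization'' spelled out.

\begin{prop} \label{criterion}
Suppose that $\dim \HH = (g-1)\dim G + \dim \Aut Q$ and that $H^1(X,E) = 0$ at some point of $\HH$. Then the following hold.
\begin{enumerate}
\item[(a)] The locus $\HH'$ where $H^1(X,E) = 0$ is Zariski open and dense. At each of its points the Kodaira--Spencer map is surjective, and its kernel is the tangent space to the $\Aut Q$-orbit.
\item[(b)] There is a dense invariant Zariski open set $\Omega \subseteq \HH'$ on which the bundles are stable and $\Aut Q$ acts freely. The classifying map $f : \Omega \to \NN_\varepsilon$ is a submersion onto a dense Zariski open set.
\item[(c)] Every point of $\Omega$ has an invariant neighbourhood $U$, in the classical topology, such that $f$ induces an isomorphism of $U/\Aut Q$ onto an open subset of $\NN_\varepsilon$.
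\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{KSprop} and (A), $\HH'$ is the locus where $\HH \to \MM_\varepsilon$ is smooth. It is therefore invariant and open, and it is dense because $\HH$ is irreducible. On $\HH'$, Riemann--Roch gives
\begin{align*}
h^0(X,E) = \dim \HH - (g-1)\dim G = \dim \Aut Q = h^0(X, \ad Q).
\end{align*}
Hence $H^0(X,E) = H^0(X,\ad Q)$, and (a) follows from (\ref{les}).

Let $\Omega \subseteq \HH'$ be the preimage of the substack in (B). Smooth morphisms are open and $\MM_\varepsilon$ is irreducible, so $\Omega$ is non-empty and $f(\Omega)$ is open and dense. Stabilizers embed in $\Aut P$, so they are trivial on $\Omega$. This proves (b).

Through a given point of $\Omega$, take a small submanifold $S$ complementary to the orbit. By (a) and the inverse function theorem, we may assume that $f$ maps $S$ isomorphically onto an open set. Since $f$ is invariant and the action is free, the map $\Aut Q \times S \to \Omega$ is injective. An injective holomorphic map between manifolds of equal dimension is an open embedding, and we take $U$ to be its image.
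\end{proof}

\section{Calculations for the Orthogonal and Symplectic Groups} \label{OS}

\subsection{The Deformation Bundle as a Square}

Let $V$ be an $n$-dimensional vector space with a non-degenerate form $(\, , )$ which is either symmetric, with $n \geq 3$, or alternating. Let $\tilde{G}$ be $SO(V)$ or $Sp(V)$ accordingly, and let $G$ be its adjoint group. From now on $Q$ is trivial, so $\Aut Q = G$.

For a vector space or vector bundle $F$, we write $F^{[2]}$ for $\Lambda^2 F$ in the orthogonal case and for $S^2F$ in the symplectic case, and we denote the product by juxtaposition. There is a $\tilde{G}$-equivariant identification $\g = V^{[2]}$, in which $ab$ acts on $V$ by $s \mapsto (b,s)a - (s,a)b$.

Choose isotropic vectors $v, w$ with $(v,w) = 1$ and a basis $u_1, \ldots, u_{n-2}$ of their orthogonal complement. Put $h = wv \in \g$, so that
\begin{align*}
z^h v = z^{-1}v, \qquad z^h u_i = u_i, \qquad z^h w = zw.
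\end{align*}
All our modifications will be of this type $h$. We will use two elementary facts: $\tilde{G}$ is transitive on the non-zero isotropic vectors, and $V$ has a basis of isotropic vectors, for instance $v$, $w$ and the $u_i + v - \frac{1}{2}(u_i,u_i)w$.

Let $\varsigma \in \HH$. At each point $x$ of the support, lift $\gamma$ to $\tilde{G}(\OO_x)$. Define $W$ to be the sheaf of $V$-valued functions which are holomorphic off the support and have, at each such $x$, at most a simple pole with residue in the line $\C\,\gamma(x)v$. It is an elementary transformation of $V \otimes \OO$.

\begin{lem} \label{square}
As sheaves of meromorphic $\g$-valued functions, $E = W^{[2]}$.
\end{lem}

\begin{proof}
Off the support both sides are $\g \otimes \OO$. At a point $x$ of the support, we may apply $\gamma^{-1}$ to both sides and so assume that $\gamma = 1$. Each of the following $\OO_x$-modules is then generated by the products in the top row, multiplied by the indicated powers of $z$:
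\begin{align*}
\begin{array}{l|cccccc}
 & vv & vu_i & vw & u_iu_j & u_iw & ww \\ \hline
\g(\OO_x) & 1 & 1 & 1 & 1 & 1 & 1 \\
\Ad_\sigma \g(\OO_x) & z^{-2} & z^{-1} & 1 & 1 & z & z^2 \\
E_x & z^{-2} & z^{-1} & z^{-1} & 1 & 1 & 1
\end{array}
\end{align*}
(In the orthogonal case $vv = ww = 0$.) The last row follows from the other two by (\ref{Edef}), since $z^{-1}h = \pm z^{-1}vw$. It lists exactly the products of pairs from the basis $z^{-1}v, u_1, \ldots, u_{n-2}, w$ of $W_x$.
\end{proof}

\subsection{The Parametrization}

\begin{thm} \label{main}
Let $g \geq 2$ be even, let $G$ be $PSO(V)$ or $PSp(V)$ as above, and let $\HH$ be the space of modifications of the trivial bundle of type $h$ at $m = ng/2$ distinct points. Then $\dim \HH = g \dim G$, and $H^1(X,E) = 0$ at some point of $\HH$. Consequently $\HH$, modulo $G$, parametrizes an open set in $\NN_\varepsilon$, in the sense of Proposition \ref{criterion}(a)--(c). If $n$ is even, the topological type $\varepsilon$ is trivial.
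\end{thm}

\begin{proof}
Let $p \in X$ be a non-Weierstrass point, so that $H^1(X,\OO(gp)) = 0$. By semicontinuity, there is a disc about $p$ such that $H^1(X,\OO(D)) = 0$ for every effective divisor $D$ of degree $g$ supported in it. Choose $m$ distinct points of this disc and group them into divisors $D_1, \ldots, D_n$ of degree $g/2$.

Let $v_1, \ldots, v_n$ be a basis of $V$ consisting of isotropic vectors. At each point of $D_a$, make the modification given by a constant $\gamma \in \tilde{G}$ with $\gamma v = v_a$. Then $W = \bigoplus_a \OO(D_a) v_a$, and Lemma \ref{square} gives
\begin{align*}
E = \bigoplus \OO(D_a + D_b),
\end{align*}
where the sum is over $a < b$ in the orthogonal case and over $a \leq b$ in the symplectic case. There are $\dim G$ summands, each of degree $g$ and with vanishing $H^1$. Thus $H^1(X,E) = 0$ and $\dim \HH = \deg E = g \dim G$, so Proposition \ref{criterion} applies.

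The topological type is the sum of the classes of the gluing loops, so $\varepsilon = m[z^h] \in \pi_1(G)$. The loop $z^h$ comes from $\tilde{G}$, whose fundamental group has order at most two. If $n$ is even, then so is $m = n \cdot (g/2)$, and $\varepsilon$ is trivial.
\end{proof}

The families of \cite[\S 5]{Wong} are all instances of Theorem \ref{main}. For $C_l$ and $D_l$ we have $n = 2l$ and $m = lg$, and $h$ is conjugate to $\pm\lambda_1^\vee$, where $\lambda_i^\vee$ denotes the $i$th fundamental coweight. For $A_3$, take $V = \Lambda^2\C^4$ with the wedge pairing, so that $PSO(V) = PGL_4\C$. The coweight $\lambda_2^\vee$ acts on $V$ with eigenvalues $1,0,0,0,0,-1$, so $h$ is conjugate to $\pm\lambda_2^\vee$, and $m = 3g$. The case $n = 2l+1$ is that of $B_l$, where $\varepsilon$ is the class of $g/2$ in $\pi_1(G) = \mathbb{Z}/2\mathbb{Z}$.

\subsection{Limits of the Construction}

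\begin{rmk}
If $n$ is even, then $m = ng/2$ is an integer for odd $g$ too, and $\HH$ still has dimension $\deg W^{[2]} = g\dim G$. However, if $X$ is hyperelliptic of odd genus, the Kodaira--Spencer map is nowhere surjective.

Let $\pi : X \to \P^1$ be the double cover, and suppose that $H^1(X,E) = 0$ at some point of $\HH$. This is an open condition, so we may assume that $\pi$ is injective on the support. Let $W_0 \cong \bigoplus_a \OO(d_a)$ be the elementary transformation of $V \otimes \OO_{\P^1}$ along the same lines at the image points. Then $W \subseteq \pi^*W_0$ with torsion quotient, so $H^1(X, \pi^*W_0^{[2]}) = 0$. Since $K_X = \pi^*\OO(g-1)$, every summand of $W_0^{[2]}$ must have degree $d_a + d_b \geq g$. The average of these degrees is $2m/n = g$, so they all equal $g$. This forces $2d_a = g$, which is impossible.
\end{rmk}

\begin{rmk}
For the families of \cite{Wong}, the set $U$ in Proposition \ref{criterion}(c) cannot be taken to be Zariski open. In Theorem \ref{main}, let $n$ be even, and let the $v_a$ form mutually orthogonal hyperbolic pairs, the first being $v_1, v_2$. Then $P$ reduces to a maximal torus and depends on $D_1$ and $D_2$ only through $\OO(D_1 - D_2)$. By Poincar\'e's formula, the difference map from $X^{(g/2)} \times X^{(g/2)}$ to the Jacobian has degree $\binom{g}{g/2} > 1$. So a general pair $(D_1,D_2)$ can be replaced by a different general pair $(D_1',D_2')$ without changing $P$. The support does change, since otherwise $2D_1 \sim 2D_1'$, contrary to $h^0(X,\OO(2D_1)) = 1$.

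Thus the open subset of $\HH' \times_{\MM_\varepsilon} \HH'$ on which the two supports differ is non-empty. Both projections to $\HH'$ are smooth, hence open. It follows that every non-empty Zariski open subset of $\HH$ contains two modifications with isomorphic bundles and different supports, and these lie in different $G$-orbits.
\end{rmk}

\end{document}
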